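\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.16in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\il}{\varprojlim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Paths, coverings and the space groups of aperiodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Aperiodic tilings, space groups, shape theory, cut and project method.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hunton and Walton that the topological space group of a tiling recovers the space groups of crystallography: it is the classical space group if the tiling is periodic, and it maps onto the aperiodic space group if the tiling models a quasicrystal. For stable hulls the surjection comes from the lifting criterion for covering spaces. For projection tilings we construct preimages directly, by a convexity argument. This uses neither stability nor cohomology, and extends the result from rational projection tilings to all projection tilings with polytopal window.
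\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a periodic tiling of $\R^d$ form its space group, an extension of a finite point group by a lattice. A quasicrystal may have no symmetries at all, but it is a slice through a periodic structure in a larger space, and crystallographers take the symmetries of that structure as its {\em aperiodic space group\/} \cite{dWJJ}.

Hunton and Walton \cite{HW} showed that both groups can be read from the topology of the hull $\Om$ of the tiling. They define the {\em topological space group\/} $\Gamma$ as the shape fundamental group of the homotopy quotient of $\Om$ by the point group. For a periodic tiling $\Gamma$ is the classical space group. When $\Om$ is stable, $\Gamma$ maps onto the corresponding group $\Gamma_\EE$ of the maximal equicontinuous factor. For a rational projection tiling it therefore maps onto the aperiodic space group. These are Theorems 5.9, 5.26 and 5.27 and Corollary 5.28 of \cite{HW}, which we gather into Theorem \ref{thm: main}. We do not consider the cohomology calculations of that paper.

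The substance of the theorem is the surjectivity, and the original proof reaches it through cohomology. Exact sequences of pro-groups and the vanishing of $\il^1$ remove the point group. A theorem of Rogers \cite{Rog} moves the factor map to an approximant, and the Hurewicz and universal coefficient theorems turn the question into one about $H^1$. This is answered by the theorem of Barge, Kellendonk and Schmieding \cite{BKS} that the factor map is injective on $H^1$ with torsion free cokernel. The application to quasicrystals also needs the stability of rational projection hulls, from the work of G\"ahler, Hunton and Kellendonk \cite{GHK}.

In this article we work with paths instead, and use none of these results on $H^1$, approximants or stability. If the loops near $\Om$ missed part of the fundamental group of the maximal equicontinuous factor, the factor map would lift to a proper cover, contradicting maximality. This settles the stable case. For a projection tiling we take a path in superspace and push it, in one fixed physical direction, away from the places where the tiling is ambiguous. The permissible pushes form a decreasing sequence of non-empty convex sets, so the resulting paths are automatically homotopic and define an element of $\Gamma$. No rationality of the window is involved.

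Several of the ideas have earlier sources. The description of a homotopy quotient by paths goes back to Rhodes \cite{Rho}, and the periodic case is classical covering space theory. Lemma \ref{lem: torus} is an elementary version of the injectivity in \cite{BKS}, and Proposition \ref{prop: lift} is a covering space form of the observation, made there, that a continuous root of an eigenfunction is an eigenfunction. Edeko \cite{Ede} obtains a surjection of fundamental groups by a different method for locally path-connected spaces, which aperiodic hulls are not. Finite covers of hulls are classified by G\"ahler, Liu and Sadun \cite{GLS}. The sets $V_n$ of Section \ref{sec: projection} are the cut tori of Kalugin \cite{Kal}, lifted to superspace, and Lemma \ref{lem: worm} describes the familiar `worms' of singular tilings. Compatible sequences of paths are the generalised paths of Krasinkiewicz and Minc \cite{KM}. We have not seen the convexity argument of Lemma \ref{lem: convex} elsewhere.

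Section \ref{sec: defs} gives the definitions and states the theorem. Section \ref{sec: paths} describes $\Gamma$ by paths and deals with periodic tilings. Sections \ref{sec: stable} and \ref{sec: projection}, which are independent of each other, treat stable hulls and projection tilings.

\section{Tilings, hulls and space groups}\label{sec: defs}

Throughout, $T$ is a tiling of $\R^d$ by labelled polyhedra which meet face to face and are finite in number up to translation. Its {\em hull\/} $\Om$ is the closure of the set of its translates, a compact connected metric space with base point $T$. The {\em full point group\/} is the finite group of those $g\in\mathrm{O}(d)$ with $g\Om=\Om$. We let $G$ be any subgroup of it, so as to treat together the versions in \cite{HW} with and without reflections. For a $G$-space $Y$ we write $Y_G=(Y\times EG)/G$.

\begin{definition}[\cite{HW}]
The {\em topological space group\/} is $\Gamma=\il\pi_1((K_n)_G)$, where $\Om=\il K_n$ is a $G$-equivariant presentation by finite complexes, pointed by $T$. The hull is {\em stable\/} if it is an inverse limit of finite complexes along homotopy equivalences, not necessarily equivariantly.
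\end{definition}

\subsection{The maximal equicontinuous factor}
This is the compact abelian group $\EE$ dual to the group of continuous eigenvalues of the translation action; see \cite[Section 2]{BKS}. It comes with a continuous homomorphism $\iota\colon\R^d\to\EE$ with dense image and a continuous surjection $\eta\colon\Om\to\EE$ satisfying
\begin{equation}\label{eq: factor}
\eta(P-a)=\eta(P)+\iota(a)\qquad(P\in\Om,\ a\in\R^d).
\end{equation}
{\em Maximality\/} means that every continuous map from $\Om$ to a compact abelian group which satisfies \eqref{eq: factor}, for some continuous homomorphism in place of $\iota$, factors continuously through $\eta$. The dense orbit of $T$ suffices for this, and we do not assume repetitivity.

Applying maximality to the maps $\eta\circ g$ gives an action of $G$ on $\EE$ for which $\eta$ is equivariant. We have $g(z+\iota(a))=gz+\iota(ga)$, so by density the action is affine. Let $\Gamma_\EE$ be the shape fundamental group of $\EE_G$, and $\sigma_*\colon\Gamma\to\Gamma_\EE$ the homomorphism induced by $\eta$.

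\subsection{Projection tilings}
Write points of the {\em superspace\/} $\R^N=\R^d\times\R^k$ as $z=(z^\parallel,z^\perp)$. Let $\Lambda$ be a lattice which projects injectively to $\R^d$ and densely to $\R^k$. Let the {\em window\/} $K\subset\R^k$ be a finite union of compact $k$-dimensional polytopes. Put
\[
P_z=\{(\lambda-z)^\parallel : \lambda\in\Lambda,\ (\lambda-z)^\perp\in K\},\qquad
D_z=\{(\lambda-z)^\parallel : \lambda\in\Lambda,\ (\lambda-z)^\perp\in\partial K\},
\]
and call $z$ {\em nonsingular\/} if $D_z$ is empty. We need only the standard torus parametrisation; see \cite{FHK}, \cite[Section 2]{GHK} and \cite{BK}. The patterns $P_z$ with $z$ nonsingular share a minimal hull. Its maximal equicontinuous factor is $\R^N/\Lambda$, with $\iota$ induced by the inclusion of $\R^d$, and $\eta(P_z)=z+\Lambda$ for these $z$.

Say that $P$ lies {\em over\/} $z$ if $\eta(P)=z+\Lambda$. Such a $P$ is a limit of nonsingular patterns $P_{z_j}$ with $z_j\to z$, so
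\begin{equation}\label{eq: sandwich}
P_z\setminus D_z\subset P\subset P_z.
\end{equation}

\begin{definition}
We call $T$ a {\em polytopal projection tiling\/} if it is mutually locally derivable with a pattern in such a hull. We identify the two hulls, with $G$ acting as it does on tilings, and write $T_z$ for the unique tiling over a nonsingular $z$.

The {\em aperiodic space group\/} $ASG$ consists of the affine bijections $s$ of $\R^N$ whose linear part restricts to some $g\in\mathrm{O}(d)$ on $\R^d$, and for which $T_{s(z)}=gT_z$ whenever $z$ and $s(z)$ are nonsingular.
\end{definition}

Thus $ASG$ is the symmetry group of the periodic structure of which the $T_z$ are slices. For the point patterns themselves, it is the group of such affine maps preserving the set of atomic surfaces $\Lambda-(\{0\}\times K)$. The rational projection tilings of \cite{GHK} are polytopal projection tilings satisfying further conditions.

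\begin{theorem}\label{thm: main}
Let $T$ and $G$ be as above.
\begin{enumerate}
\item If $T$ is periodic then $\Gamma=\pi_1(\Om_G)$ is isomorphic, as an extension of $G$, to the group of symmetries of $T$ with linear part in $G$.
\item If $\Om$ is stable and $H^1(\Om;\Z)$ is finitely generated then $\sigma_*\colon\Gamma\to\Gamma_\EE$ is surjective.
\item If $T$ is a polytopal projection tiling then $\sigma_*$ is surjective. For $G$ the full point group, $\Gamma_\EE\cong ASG$ as extensions of $G$ by $\Lambda$, so that $ASG$ is a quotient of $\Gamma$.
\end{enumerate}
\end{theorem}

\section{Space groups as groups of paths}\label{sec: paths}

Let $Y$ be a path-connected $G$-space with base point $y$. A loop in $Y_G$ lifts to a path in the cover $Y\times EG$ from $(y,e)$ to $(gy,ge)$, for a unique $g$. Its second coordinate is determined up to homotopy, since $EG$ is simply connected. Hence
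\begin{equation}\label{eq: pairs}
\pi_1(Y_G)=\{(g,[\alpha]) : g\in G,\ \alpha\text{ a path in $Y$ from $y$ to $gy$}\},
\end{equation}
with product $(g,[\alpha])(h,[\beta])=(gh,[\alpha\cdot g\beta])$. This is an extension of $G$ by $\pi_1(Y)$. All homotopies of paths fix the end points.

Suppose for the rest of this section that $\EE$ is a torus $\R^N/\Lambda$, and fix $z_0\in\R^N$ with $\eta(T)=z_0+\Lambda$. The universal cover of $\EE_G$ is $\R^N\times EG$, so
\begin{equation}\label{eq: lifts}
\Gamma_\EE=\{(g,s) : g\in G,\ s\colon\R^N\to\R^N\text{ a lift of the action of $g$ on $\EE$}\}.
\end{equation}
Here $(g,[\alpha])$ corresponds to $(g,s)$ when $\alpha$ lifts to a path from $z_0$ to $s(z_0)$.

\subsection{Periodic patterns}

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
Let $\Lambda$ be the lattice of periods. The map $a\mapsto T-a$ identifies $\R^d/\Lambda$ with $\Om$, so $\eta$ is a homeomorphism and $\Gamma=\Gamma_\EE$. The lifts of $g$ are the maps $a\mapsto ga+c$ for which $T-(ga+c)=g(T-a)$, that is, $gT+c=T$. These are the symmetries of $T$ with linear part $g$, and \eqref{eq: lifts} gives the result.
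\end{proof}

\begin{remark}
Theorem 5.9 of \cite{HW} also covers the rotational hull $\Om_r$ and the space $\Om_{\widetilde G}$, where $\widetilde G$ is the preimage of the rotational point group in the universal cover $\widetilde{\mathrm{SO}}(d)$. For periodic $T$ these are the quotients of the simply connected spaces $\R^d\rtimes\widetilde{\mathrm{SO}}(d)$ and $\R^d\times E\widetilde G$ by the same discrete group, the pullback of the orientation preserving space group along $\widetilde G\to G$. That pullback is therefore the fundamental group of both.
\end{remark}

\subsection{Neighbourhoods of the hull}
Give $\Om$ a $G$-invariant metric, and embed it isometrically and equivariantly in the Banach space $B=C(\Om)$ by $P\mapsto\mathrm{dist}(P,\cdot)$. Choose $\varepsilon_n\downarrow0$ and let $U_n$ be the open $\varepsilon_n$-neighbourhood of $\Om$ in $B$. It is $G$-invariant and path-connected. Put $\Gamma_n=\pi_1((U_n)_G)$.

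\begin{lemma}\label{lem: nbhd}
For $\varepsilon_1$ small, $\eta$ extends to an equivariant map $f\colon U_1\to\EE$. We have $\Gamma=\il\Gamma_n$, and $\sigma_*$ is induced by $f$.
\end{lemma}

\begin{proof}
A torus is an absolute neighbourhood retract (ANR), so $\eta$ has an extension $f_0$ to a neighbourhood of $\Om$. For $b$ near $\Om$ the points $g^{-1}f_0(gb)$, $g\in G$, are close together. Let $f(b)$ be their mean, computed using nearby lifts to $\R^N$. This is equivariant because $G$ acts affinely.

For the rest we use the basic fact underlying shape groups \cite[Chapter I]{MS}. Present a pointed compact metric space either as an inverse limit of compact ANRs, or by a decreasing basis of open neighbourhoods in an ANR. Then the resulting tower of fundamental groups is independent of the presentation, up to natural pro-isomorphism. By the argument for \eqref{eq: pairs}, we may replace $EG$ by a finite simply connected free $G$-complex $E$ without changing any fundamental group. Now $(K_n\times E)/G$ and $(U_n\times E)/G$ are two such presentations of $(\Om\times E)/G$, and $f$ extends the map from this space to $(\EE\times E)/G$.
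\end{proof}

So an element of $\Gamma$ consists of some $g\in G$ and classes of paths $\alpha_n$ in $U_n$ from $T$ to $gT$, with $\alpha_{n+1}\simeq\alpha_n$ in $U_n$. Its image under $\sigma_*$ is $(g,s)$, where $f\circ\alpha_1$ lifts to a path from $z_0$ to $s(z_0)$.

\section{Stable hulls}\label{sec: stable}

We normalise the factor map so that $\eta(T)=0$.

\begin{lemma}\label{lem: torus}
If $H^1(\Om;\Z)$ is finitely generated then $\EE$ is a torus.
\end{lemma}

\begin{proof}
Sending a character $\chi$ of $\EE$ to the homotopy class of $\chi\circ\eta$ defines a homomorphism to $[\Om,S^1]=H^1(\Om;\Z)$. If $\chi$ is in its kernel then $\chi\circ\eta=e^{2\pi iu}$ with $u$ real, continuous and $u(T)=0$. The function $a\mapsto u(T-a)$ lifts the character $\chi\circ\iota$ of $\R^d$, so it is linear. It is also bounded, hence zero, and $\chi$ is trivial. Thus the compact connected abelian group $\EE$ has finitely generated dual, and is a torus.
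\end{proof}

The next proposition does not need stability.

\begin{proposition}\label{prop: lift}
If $\EE=\R^N/\Lambda$ then $f_*\colon\pi_1(U_n,T)\to\Lambda$ is surjective for every $n$.
\end{proposition}

\begin{proof}
Let $M$ be the image and $p\colon\R^N/M\to\EE$ the corresponding cover. Then $f$ lifts to $f'\colon U_n\to\R^N/M$ with $f'(T)=0$, and $\iota$ lifts to a homomorphism $\iota'\colon\R^d\to\R^N/M$. Uniqueness of lifts gives $f'(T-a)=\iota'(a)$. As the orbit of $T$ is dense, the compact set $f'(\Om)$ is the closure of the subgroup $\iota'(\R^d)$, and $f'(P-a)=f'(P)+\iota'(a)$ for all $P\in\Om$. By maximality $f'|_\Om=q\circ\eta$ for a continuous map $q$. Then $p\circ q=\mathrm{id}$. A connected cover with a section is trivial, so $M=\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
The map $\Gamma_n\to\Gamma_\EE$ is a map of extensions of $G$ which is onto on the kernels, by Lemma \ref{lem: torus} and Proposition \ref{prop: lift}. So it is onto for every $n$.

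By stability the tower $\pi_1(U_n,T)$ is pro-isomorphic to a tower of isomorphisms. It therefore has the Mittag-Leffler property: for each $n$, the image of $\pi_1(U_m,T)$ in $\pi_1(U_n,T)$ is constant for large $m$. The images of the $\Gamma_m$ in $\Gamma_n$ are nested extensions of $G$ by these subgroups, so they too are eventually constant, equal to $\Gamma_n'$ say. Taking $m$ large, we see that every map in
\[
\Gamma_\EE\longleftarrow\Gamma_1'\longleftarrow\Gamma_2'\longleftarrow\cdots
\]
is onto. An element of $\Gamma_\EE$ may thus be lifted step by step to an element of $\Gamma$.
\end{proof}

Note that stability entered only through the Mittag-Leffler property.

\section{Projection tilings}\label{sec: projection}

For rational projection tilings one may now deduce surjectivity from part (2) and the stability of their hulls, as in \cite{HW}. We give a direct argument which dispenses with that result.

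Let $A_1,\dots,A_m\subset\R^k$ be the affine hyperplanes spanned by the faces of $K$. Call the hyperplanes $\lambda^\perp-A_i$, for $\lambda\in\Lambda$, {\em singular}. For each linear hyperplane $W$ parallel to some $A_i$, let $D_z^W$ be the set of points $(\lambda-z)^\parallel\in D_z$ for which $(\lambda-z)^\perp$ lies on an $A_i$ parallel to $W$. These finitely many sets cover $D_z$, and $D^W_z$ is empty unless $z^\perp$ is on a singular hyperplane parallel to $W$. We first show that each lies in a slab of bounded width.

\begin{lemma}\label{lem: worm}
There are non-zero linear forms $\ell_W$ on $\R^d$ and a constant $C$ such that $|\ell_W(p-p')|\leqslant C$ for all $z$ and all $p,p'\in D_z^W$.
\end{lemma}

\begin{proof}
The group $\Lambda_W=\Lambda\cap(\R^d\times W)$ has rank less than $N$, so it is killed by a non-zero linear form $\xi$ on $\R^N$ which is integral on $\Lambda$. Let $\ell_W=\xi|_{\R^d}$. This is non-zero, for otherwise $\xi$ would be a non-zero form on $\R^k$ taking integer values on a dense set.

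We have $p-p'=\mu^\parallel$ for some $\mu\in\Lambda$ with $\mu^\perp\in(K-K)\cap(A_i-A_j)$, where $A_i$ and $A_j$ are parallel to $W$. The condition $\mu^\perp\in A_i-A_j$ confines $\mu$ to one coset of $\Lambda_W$ for each pair $i,j$. So $\xi(\mu)$ takes finitely many values, and $\ell_W(\mu^\parallel)=\xi(\mu)-\xi(0,\mu^\perp)$ is bounded independently of $z$.
\end{proof}

Fix $v\in\R^d$ on which no $\ell_W$ vanishes, and rescale the forms so that $\ell_W(v)=1$. Choose increasing radii $r_n$ such that point patterns in the hull which agree on the closed $r_n$-ball about the origin are less than $\varepsilon_n$ apart. Let $V_n$ be the set of $z\in\R^N$ for which $D_z$ misses this ball. By \eqref{eq: sandwich}, any two tilings over a point of $V_n$ are less than $\varepsilon_n$ apart.

\begin{lemma}\label{lem: convex}
For any $z,z'\in\R^N$ there are a path $\gamma$ from $z$ to $z'$ and non-empty convex sets $\Phi_1\supset\Phi_2\supset\cdots$ of continuous functions $[0,1]\to\R$ such that, for $\varphi\in\Phi_n$, the path $\gamma_\varphi(t)=\gamma(t)+\varphi(t)v$ lies in $V_n$.
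\end{lemma}

\begin{proof}
Choose $y\in\R^N$ so that $y^\perp$ avoids the singular hyperplanes, and also the affine span of $z^\perp$, or of $z'^\perp$, with the intersection of any two non-parallel singular hyperplanes. This excludes only countably many proper affine subspaces. Let $\gamma$ be the broken line from $z$ through $y$ to $z'$. Then $\gamma^\perp$ meets each singular hyperplane at most twice, and $\gamma(t)^\perp$ lies on at most one of them when $0<t<1$.

Since $D_{z+uv}=D_z-uv$, the values which $\varphi(t)$ must avoid form the set
\[
I_n(t)=\{u\in\R : |uv-p|\leqslant r_n\text{ for some }p\in D_{\gamma(t)}\}.
\]
If $|uv-p|\leqslant r_n$ then $|u-\ell_W(p)|\leqslant\|\ell_W\|r_n$. So by Lemma \ref{lem: worm} each $I_n(t)$ is bounded. For $0<t<1$ at most one direction $W$ occurs, so $I_n(t)\subset(a_t-L_n,a_t+L_n)$, with $a_t$ independent of $n$ and $L_n$ independent of $t$. Put $e_t=1$ if $a_t\leqslant0$ and $e_t=-1$ otherwise. Put $e_0=e_1=1$, and enlarge $L_n$ to allow for these two times. Then
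\begin{equation}\label{eq: side}
e_tu<L_n\qquad\text{for all }t\in[0,1]\text{ and }u\in I_n(t).
\end{equation}
The sign $e_t$ tells us on which side of $I_n(t)$ to pass. Define
\[
\Phi_n=\{\varphi : e_t\varphi(t)>e_tu\text{ for all }t\in[0,1]\text{ and }u\in I_n(t)\}.
\]
These sets are convex, they decrease with $n$, and $\gamma_\varphi$ lies in $V_n$ for $\varphi\in\Phi_n$.

To see that $\Phi_n$ is non-empty, let $F$ be the set of $t$ for which $I_n(t)$ meets $[-L_n,L_n]$. At such a time $\gamma(t)^\perp\in\lambda^\perp-\partial K$ for some $\lambda$ in a fixed bounded subset of $\Lambda$. Only finitely many singular hyperplanes are involved, so $F$ is finite. Take a continuous $\varphi\colon[0,1]\to[-L_n,L_n]$ with $\varphi(t)=e_tL_n$ on $F$, and let $u\in I_n(t)$. If $t\in F$ then \eqref{eq: side} gives $e_tu<L_n=e_t\varphi(t)$. If $t\notin F$ then $|u|>L_n$, and \eqref{eq: side} gives $e_tu<-L_n\leqslant e_t\varphi(t)$. Hence $\varphi\in\Phi_n$.
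\end{proof}

It remains to carry these paths from superspace to the $U_n$. Let $\rho$ be less than half the length of the shortest non-zero vector in $\Lambda$. We take $\varepsilon_1$ so small that $f(b)$ is within $\rho$ of $\eta(P)$ whenever $P\in\Om$ and $\|b-P\|<\varepsilon_1$.

\begin{proposition}\label{prop: join}
Let $T,T'\in\Om$ lie over $z,z'$. There are paths $\alpha_n$ in $U_n$ from $T$ to $T'$, with $\alpha_{n+1}\simeq\alpha_n$ in $U_n$, such that $f\circ\alpha_1$ lifts to a path from $z$ to $z'$.
\end{proposition}

\begin{proof}
For $x\in\R^N$ consider the convex set
\[
Q_n(x)=\{b\in B : \|b-P\|<\varepsilon_n\text{ for every $P$ over $x$}\}\subset U_n.
\]
If $x\in V_n$, it contains all the tilings over $x$. For fixed $b$ the condition $b\in Q_n(x)$ is open in $x$, because $\eta$ is a closed map. A partition of unity therefore gives a continuous map $h_n\colon V_n\to U_n$ with $h_n(x)\in Q_n(x)$.

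For $\varphi\in\Phi_n$, define a path $\alpha(h_n,\varphi)$ in $U_n$ as follows. Translate $T$ along $v$ to $T-\varphi(0)v$, which lies over $\gamma_\varphi(0)$. Cross the convex set $Q_n(\gamma_\varphi(0))$ in a straight line to $h_n(\gamma_\varphi(0))$, and follow $h_n\circ\gamma_\varphi$. Then cross in a straight line to $T'-\varphi(1)v$, and translate back to $T'$.

Pick $\varphi_n\in\Phi_n$ and set $\alpha_n=\alpha(h_n,\varphi_n)$. Linear interpolation, first in the convex sets $Q_n(x)\supset Q_{n+1}(x)$ and then in the convex set $\Phi_n\supset\Phi_{n+1}$, gives homotopies in $U_n$
\[
\alpha(h_{n+1},\varphi_{n+1})\simeq\alpha(h_n,\varphi_{n+1})\simeq\alpha(h_n,\varphi_n).
\]
Finally, $f\circ\alpha_1$ stays within $\rho$ of the image in $\EE$ of the path which runs along $v$ from $z$ to $\gamma_{\varphi_1}(0)$, follows $\gamma_{\varphi_1}$, and returns along $v$ to $z'$. The two paths in $\EE$ have the same end points, so by the choice of $\rho$ their lifts from $z$ do too.
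\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(3)]
Let $(g,s)\in\Gamma_\EE$. The tilings $T$ and $gT$ lie over $z_0$ and $s(z_0)$, so Proposition \ref{prop: join} provides an element of $\Gamma$ mapping to $(g,s)$.

Now let $G$ be the full point group. If $(g,s)\in\Gamma_\EE$ then $s$ is affine, $s(z+a)=s(z)+ga$ for $a\in\R^d$, and $gT_z$ lies over $s(z)$. Hence $s\in ASG$, and $s$ determines $g$. Conversely, let $s\in ASG$ have linear part $g$ on $\R^d$. For $z$ outside a countable union of hyperplanes both $z$ and $s(z)$ are nonsingular, and so $gT_z=T_{s(z)}$. By minimality $g\Om=\Om$, that is, $g\in G$. Moreover $s$ lifts the action of $g$ on a dense set, and hence everywhere. So $(g,s)\mapsto s$ is an isomorphism $\Gamma_\EE\to ASG$. It respects the maps to $G$ and sends the kernel to the translations by $\Lambda$.
\end{proof}

\begin{remark}
Part (3) includes tilings to which part (2) does not apply. For a canonical window, finite generation of $H^*(\Om;\Z)$ forces $k$ to divide $d$ \cite[Section 2]{GHK}, so for instance the canonical hulls with $d=3$ and $k=2$ are not stable.

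It is noted in \cite{HW} that $\Gamma$ might depend on the base point. For polytopal projection tilings it does not, up to isomorphism. With $\alpha_n$ as in Proposition \ref{prop: join}, the maps $(g,[\beta])\mapsto(g,[\alpha_n^{-1}\cdot\beta\cdot g\alpha_n])$ form an isomorphism between the towers $\Gamma_n$ based at $T$ and at $T'$.
\end{remark}

\end{document}
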